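\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,pifont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\yes}{\ding{51}}
\newcommand{\no}{\ding{55}}

\title{The Decidability Border of Model Checking\\ Parikh Automata over Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guha, Jecker, Lehtinen, and Zimmermann introduced twelve classes of Parikh automata on infinite words and proved model checking undecidable for ten of them. For each of these ten classes, we determine exactly which semilinear sets cause the undecidability. Given any family of semilinear sets, we consider specifications that are finite unions of automata using these sets. We show that model checking is undecidable if and only if the family contains certain explicit patterns, whose presence in a set is decidable.

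This yields decidable fragments beyond the safety and co-B\"uchi conditions. For instance, model checking is decidable for all deterministic B\"uchi Parikh automata whose sets are Boolean combinations of linear equations and congruences, although the same sets lead to undecidability under reachability acceptance. For nondeterministic automata, the classification settles the problem for a single automaton and every fixed semilinear set.
\end{abstract}

\section{Introduction}

Many requirements on reactive systems compare how often events occur, and so are not $\omega$-regular. Parikh automata, due to Klaedtke and Rue\ss~\cite{KR}, express such requirements by adding increasing counters to a finite automaton and constraining them by a semilinear set. For example, two counters and the set $\{(x,y)\mid x=y\}$ suffice to say that two clients have been served equally often.

Guha, Jecker, Lehtinen, and Zimmermann~\cite{GJLZ} lifted the model to infinite words. They considered safety and co-B\"uchi acceptance, as well as a synchronous and an asynchronous form of reachability and B\"uchi acceptance. Their main result is that model checking is decidable for deterministic safety and co-B\"uchi automata, and undecidable for the other ten classes. Dang, Ibarra, and San Pietro~\cite{DIS} had found a similar split for reversal-bounded counter machines. Grobler, Sabellek, and Siebertz~\cite{GSS,GS} later treated further acceptance conditions and systems with counters.

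These undecidability results let the reduction choose the semilinear set. They do not say what happens for the constraints that a given application uses. Answers for some particular sets follow from work on other models. With inequality constraints, safety automata are vector addition systems, for which inclusion of a finite system's traces is decidable~\cite{JEM}. Asynchronous reachability automata with one inequality are closely related to blind energy games with fixed initial credit, which are also decidable~\cite{DDGRT}. On the other hand, universality is undecidable for nondeterministic automata with one counter that is compared to zero, on finite words~\cite{Ibarra,Krob} and on infinite ones~\cite{HHNP}. A classification over all semilinear sets was obtained by Shakiba, Sinclair-Banks, and Zetzsche~\cite{SSZ} for a different question, the complexity of reaching a target set with one counter.

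Here, we replace all ten undecidability results of~\cite{GJLZ} by necessary and sufficient conditions (Theorem~\ref{thm:main}). We fix an arbitrary family of semilinear sets and allow finite unions of automata over this family as specifications. Decidability then depends only on how the sets intersect lines far from the origin. We isolate five patterns on such lines, and each class becomes undecidable precisely when a certain combination of them is present.

The borders differ from class to class. Deterministic synchronous reachability automata may use $x=y$ or $x\neq y$, but not both. Deterministic synchronous B\"uchi automata may use any Boolean combination of equations and congruences, but not $x>y$. Their asynchronous counterparts may use $x=y$, $x\neq y$, and $x>y$ together. Nondeterministic B\"uchi and co-B\"uchi automata admit only sets that a finite automaton can track.

Our algorithms adapt three known ideas: descending chains of algebraic sets, as used in program analysis~\cite{MS}, well-quasi-orders on sets of configurations~\cite{JEM,DDGRT}, and Rackoff's induction on the number of bounded counters~\cite{Rackoff}. The main work is to show that the absence of local patterns gives the global structure that these methods need. This geometric part and the reductions are in the appendix.

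\section{Definitions}

We write $\N$ for the nonnegative integers and $\supp v$ for the set of nonzero coordinates of a vector~$v$. Vectors are compared componentwise. A relation holds \emph{outside} $J$ if it holds in all coordinates not in~$J$.

\subparagraph*{Semilinear Sets}
A linear set has the form $b+P^*$, where $b\in\N^d$ and $P^*$ is the monoid generated by a finite set $P\subseteq\N^d$. A semilinear set is a finite union of linear sets. These are effectively the sets definable in Presburger arithmetic~\cite{GSp}. Quantifier elimination thus yields a \emph{description} of any semilinear set~$X$. It consists of numbers $\theta,M\geq1$ and finitely many integer linear forms~$\ell$, including all coordinates, such that membership of $x\in\N^d$ in $X$ depends only on $x\bmod M$ and on the values $\ell(x)$ truncated to $[-\theta,\theta]$. A \emph{form} always means a form of the description at hand.

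The set $X$ is \emph{recognizable} if, for some $B$ and $M$, membership depends only on $x\bmod M$ and the values $\min(x_i,B)$. The \emph{closure} of $X$ is its Zariski closure in $\Q^d$, i.e., the union of the affine hulls of its linear sets. Every descending chain of finite unions of affine subspaces stabilizes.

\subparagraph*{Parikh Automata}
We follow~\cite{GJLZ}. A Parikh automaton is a finite automaton whose transitions carry a letter and a vector in $\N^d$, together with a semilinear set $C\subseteq\N^d$. It is deterministic if each state has at most one transition per letter. A run prefix, possibly empty, is an $F$-prefix if it ends in an accepting state, a $C$-prefix if the sum of its vectors is in $C$, and an $FC$-prefix if it is both. An infinite word is accepted if it has a run with
\begin{itemize}
\item only $FC$-prefixes (safety, SPA),
\item some $FC$-prefix (synchronous reachability, sRPA),
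\item some $F$-prefix and some $C$-prefix (asynchronous reachability, aRPA),
\item infinitely many $FC$-prefixes (synchronous B\"uchi, sBPA),
\item infinitely many $F$-prefixes and infinitely many $C$-prefixes (asynchronous B\"uchi, aBPA), or
\item all but finitely many prefixes being $FC$-prefixes (co-B\"uchi, CPA).
\end{itemize}
As in~\cite[Section~4]{GJLZ} and~\cite{GS}, reachability automata are complete, i.e., every state has a transition for every letter. All other automata can be completed by a rejecting sink. We assume $0\notin C$ for aRPA and $0\in C$ for SPA, since otherwise the empty prefix makes the counters irrelevant.

\subparagraph*{Specifications}
Fix one of these classes, deterministic or not, and a possibly infinite family $\Gamma$ of semilinear sets. A \emph{specification over $\Gamma$} is a finite list of automata of the class whose sets belong to $\Gamma$. It accepts the union of their languages. \emph{Model checking} asks whether a given specification accepts every infinite word labelling a path from the initial state of a given finite transition system. We assume that every state of the system has a successor. \emph{Universality} is the special case in which the system produces all words.

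\subparagraph*{Safe Sets}
We attach to each automaton the set in which the relevant runs have to stay. For an automaton with set $C\subseteq\N^d$, this \emph{safe set} is
\[
X=\begin{cases}
C&\text{for SPA and CPA},\\
\N^d\setminus C&\text{for aRPA and aBPA},\\
\N^{d+1}\setminus\bigl(C\times(2\N+1)\bigr)&\text{for sRPA and sBPA}.
\end{cases}
\]

\begin{remark}\label{rem:sync}
As observed in~\cite{GJLZ}, the parity of an extra counter can record whether a nonempty run prefix ends in an accepting state. This turns a synchronous automaton into an equivalent asynchronous one with the same safe set and only accepting states. (An sRPA whose empty prefix is an $FC$-prefix is universal and needs no treatment.) Conversely, an asynchronous automaton with set $C\times(2\N+1)$ and only accepting states becomes a synchronous one with set $C$ by storing the parity in the state. Both constructions preserve determinism.
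\end{remark}

\section{Tests in Semilinear Sets}\label{sec:tests}

In this section, we define the five patterns and state what follows from their absence. Fix a semilinear set $X\subseteq\N^d$ and a description of it. For $u\in\N^d$, let
\[
X_u=\{z\in\Z^d\mid z+m!\,u\in X\text{ for all large }m\}.
\]
This is how $X$ looks far out in direction $u$. In particular, $X_0=X$. For $a,u\in\N^d$ and $v\in\Z^d$ with $\supp v\subseteq\supp u$, define the \emph{line}
\[
X[a,u,v]=\{n\in\Z\mid a+nv\in X_u\}.
\]
An automaton can treat $n$ as an integer counter, because adding a multiple of $u$ makes a decrement of $n$ nonnegative. We say that $X$ has
\begin{itemize}
\item a \emph{nonzero test} if $X[b,u,v]\cap\N=\N\setminus\{0\}$ for some $b,u,v$,
\item a \emph{sign test} if $X[b,u,v]=\N$ for some $b,u,v$,
\item a \emph{hole} if $X[b,u,v]=\Z\setminus\{0\}$ for some $b,u,v$,
\item a \emph{zero test} if $X[a,u,v]\supseteq\N$ and $X[b,u,v]\cap\N=\{0\}$ for some $a,b,u,v$ with $a=b$ outside $\supp u$,
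\item a \emph{final test} if there are $a,b,u,v$ with $a\leq b$ outside $\supp u$, and $r\in\N^d$, such that $X[a,u,v]\supseteq\N$ and $X[b,ku+r,v]\cap\N=\{0\}$ for all large $k$.
\end{itemize}
With a zero test, an automaton stores a counter on the line through $a$, tests it on the line through $b$, and returns. A final test may be irreversible, and it may fail only after $r$ has been added many times. Every zero test is a final test with $r=0$. Changing $X$ in finitely many points affects none of the patterns.

\begin{example}
The set $\{(x,y)\mid x=y\}$ has none of the patterns. The set $\{(x,y)\mid x\neq y\}$ has only a nonzero test and a hole, and $\{(x,y)\mid x\geq y\}$ has only a nonzero test and a sign test. The set
\[
\{(x,y,z)\mid x=y\text{ or }x-y\geq z\}
\]
has a final test with $a=b=0$, $u=(1,1,0)$, $v=(1,0,0)$, and $r=(0,0,1)$.
\end{example}

The set $X_u$ depends only on the signs of the forms at $u$, so we also use it for rational $u\geq0$. An index such as $u+\eps v$ or $u+\eps p+\eps^2v$ refers to all sufficiently small $\eps>0$. A \emph{$T$-direction} of $z\in\N^d$ is a vector $p\in\N^d$ such that, for every form, $\ell(p)>0$ implies $\ell(z)\geq T$ and $\ell(p)<0$ implies $\ell(z)\leq-T$. A \emph{direction} is a $\theta$-direction. We use the following facts throughout.
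\begin{description}
\item[(F1)] Whether $z\in X_u$ depends only on $z\bmod M$ and the values $\ell(z)$ of the forms that vanish at $u$.
\item[(F2)] Let $v\in\Z^d$ and $u+\eps v\geq0$. For all large $n$, we have $z\in X_{u+\eps v}$ if and only if $z+nMv\in X_u$.
\item[(F3)] If $p$ is a direction of $z$, then $z\in X_u$ if and only if $z\in X_{u+\eps p}$. In particular, $z\in X$ if and only if $z\in X_p$.
\item[(F4)] There is a computable increasing function $\beta(T)\geq T$ such that, for $T\geq1$, every $z\in\N^d$ has a $T$-direction $p$ with $\ell(p)\neq0$ whenever $|\ell(z)|\geq\beta(T)$. We call such a $p$ \emph{principal}.
\end{description}
The first three follow by comparing residues and truncated values. For (F4), consider the real vectors at which all forms, truncated to $[-T,T]$, have the same values as at $z$. They make up one of finitely many rational polyhedra. Take an integer vector $p$ in the relative interior of its recession cone. No form takes both signs on this cone. Hence a form that vanishes at $p$ vanishes on the cone, and is bounded on the polyhedron. Let $\beta(T)$ exceed all these bounds.

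\begin{lemma}\label{lem:local}
Let $u$ range over $\N^d$, let $v$ range over the integer vectors with $\supp v\subseteq\supp u$, and let $a,b,r$ range over the integer vectors that are nonnegative outside $\supp u$. Then $X$ has a pattern if and only if the corresponding condition can be satisfied:
\begin{center}
\begin{tabular}{ll}
nonzero test: & $b\in X_{u+\eps v}\setminus X_u$;\\
sign test: & $b\in X_{u+\eps v}\setminus X_{u-\eps v}$;\\
hole: & $b\in (X_{u+\eps v}\cap X_{u-\eps v})\setminus X_u$;\\
zero test: & $a\in X_{u+\eps v}$, \ $b\in X_u\setminus X_{u+\eps v}$, and $a=b$ outside $\supp u$;\\
final test: & $a\in X_{u+\eps v}$, \ $b\in X_{u+\eps r}\setminus X_{u+\eps r+\eps^2v}$, and $a\leq b$ outside $\supp u$.
\end{tabular}
\end{center}
It is decidable which patterns $X$ has. If a Cartesian product has a zero test or a sign test, then one of its factors has a test of the same kind.
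\end{lemma}

\begin{proof}
Each pattern implies its condition by (F2). Conversely, add a large multiple of $Mv$ to $a$, and then large multiples of $Mu$ to $a,b,r$ to make them nonnegative. Replace $v$ by a large multiple of $Mv$. By (F2), each line involved is now constant on the positive integers and on the negative integers, with the required values. For the sign test, it may remain to shift $b$ by $v$.

The conditions refer only to residues, truncated values, and signs, so they are Presburger formulas. The last claim follows from $(X\times X')_{(u,u')}=X_u\times X'_{u'}$.
\end{proof}

The next four lemmas describe sets that lack some of the patterns. They are proved in Appendix~\ref{app:geometry}.

A \emph{class} is the set of all $x\in\N^d$ with given values of $x\bmod M$ and of all $\min(x_i,\beta(\theta))$. Call $Y\subseteq\N^d$ \emph{closed} if, on each class, it agrees with a finite union of affine subspaces.

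\begin{lemma}\label{lem:closed}
If $X$ has no nonzero test, then $X$ is closed. If $\N^d\setminus X$ has none either, then $X$ is recognizable.
\end{lemma}

\begin{lemma}\label{lem:sign}
If $X$ has no sign test and the same forms vanish at $u$ and at $u'$, then $X_u=X_{u'}$.
\end{lemma}

Fix a bound $s$ on the entries of transition vectors. A \emph{trajectory} is a finite or infinite sequence in $\N^d$ whose successive differences lie in $\{0,\dots,s\}^d$. Let $\sigma$ bound the change of any form in one such step.

\begin{lemma}\label{lem:zero}
Let $X$ have no zero test, let $y_0,y_1,\dots$ be a trajectory in $X$, let $v$ be a direction of $y_0$, and let $T\geq\theta+\sigma$. Suppose that the coordinates of $y_0$ in $\supp v$ are at least $\beta(T)$, and that the other coordinates are smaller than $T$ and constant along the trajectory. Then $y_n\in X_v$ for all $n$.
\end{lemma}

Given $B\geq1$, write $x\sqsubseteq y$ if $y-x\in B\N^d$ and every form satisfies $\ell(x)=\ell(y)$, or $B\leq\ell(x)\leq\ell(y)$, or $\ell(y)\leq\ell(x)\leq-B$.

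\begin{lemma}\label{lem:order}
Let $X$ have no hole and no final test. One can compute $B$ such that, whenever $x\sqsubseteq y$, every trajectory in $X$ starting in $x$ remains in $X$ when translated by $y-x$.
\end{lemma}

\section{Model Checking}

We can now state the classification. For a given class of automata, we say that $\Gamma$ \emph{provides} a pattern if the safe set of some member of $\Gamma$ has it. Different patterns may come from different members.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a family of semilinear sets. Model checking specifications over $\Gamma$ is undecidable
\begin{enumerate}
\item for deterministic sRPA, and for deterministic aRPA, if and only if $\Gamma$ provides a zero test and a nonzero test;
\item for deterministic sBPA, and for deterministic aBPA, if and only if $\Gamma$ provides a zero test and a sign test;
\item for sRPA, and for aRPA, if and only if $\Gamma$ provides a hole, or both a final test and a nonzero test;
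\item for SPA if and only if $\Gamma$ provides a hole or a final test;
\item for sBPA, for aBPA, and for CPA if and only if some member of $\Gamma$ is not recognizable.
\end{enumerate}
The same holds for universality. For finite $\Gamma$, each of the conditions is decidable.
\end{theorem}

The decidability of the conditions follows from Lemmas~\ref{lem:local} and~\ref{lem:closed}, since the lines of a recognizable set are periodic and thus contain no nonzero test. The algorithms are given in the next two subsections, and the reductions in Appendix~\ref{app:lower}. By Remark~\ref{rem:sync}, the algorithms need not treat synchronous automata separately.

\begin{remark}\label{rem:single}
In two situations, Theorem~\ref{thm:main} also holds for specifications consisting of a single automaton. For nondeterministic automata and $\Gamma=\{C\}$, the unions in our reductions are realized by an initial choice. For deterministic automata, suppose that $\Gamma$ is closed under the disjunction $(C\times\N^{d'})\cup(\N^d\times C')$ of sets $C\subseteq\N^d$ and $C'\subseteq\N^{d'}$. Then, for asynchronous acceptance, the unions in our reductions are realized by a product, as all their states are accepting.
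\end{remark}

For synchronous automata, the conditions can be read off the sets in $\Gamma$ directly.

\begin{corollary}
Model checking specifications over $\Gamma$ is decidable
\begin{enumerate}
\item for deterministic sRPA if and only if no member of $\Gamma$ has a nonzero test or no complement of a member has one;
\item for deterministic sBPA if and only if no member has a sign test;
\item for sRPA if and only if no complement of a member has a nonzero test.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $X$ be the safe set of $C$. After doubling $v$, every line of $X$ is either $\Z$ or a line of $\N^d\setminus C$, according to the parity of the last coordinate. Every line of $\N^d\setminus C$ arises in this way with the last coordinate in $\supp u$, and changing that parity turns it into $\Z$. So $X$ has a nonzero test, sign test, or hole exactly if $\N^d\setminus C$ does, and it has a zero test exactly if $C$ has a nonzero test. Moreover, a sign test of a set yields sign tests and nonzero tests of both the set and its complement. Finally, by Lemma~\ref{lem:local}, a set has a nonzero test exactly if it has a hole or a sign test.
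\end{proof}

\begin{example}
A Boolean combination of linear equations and congruences satisfies $X_{u+\eps v}=X_{u-\eps v}$, so it has no sign test. Hence model checking is decidable for deterministic B\"uchi automata over such sets.

Half-spaces and complements of affine subspaces have no zero test, and by Lemma~\ref{lem:local} this is preserved under intersection. Hence model checking is decidable for deterministic aRPA and aBPA whose sets are finite unions of half-spaces and affine subspaces. Table~\ref{tab} lists the basic two-dimensional cases.
\end{example}

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
 & $x=y$ & $x\neq y$ & $x>y$ & both $x=y$ and $x\neq y$\\
\midrule
det.\ aRPA, det.\ aBPA & \yes&\yes&\yes&\yes\\
det.\ sBPA & \yes&\yes&\no&\yes\\
det.\ sRPA & \yes&\yes&\no&\no\\
\midrule
aRPA & \no&\yes&\yes&\no\\
sRPA & \no&\yes&\no&\no\\
SPA & \yes&\no&\yes&\no\\
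sBPA, aBPA, CPA & \no&\no&\no&\no\\
\bottomrule
\end{tabular}
\caption{Decidability of model checking for four families $\Gamma$. The zero vector is removed from the sets for aRPA and added for SPA.}
\label{tab}
\end{table}

\subsection{Reachability and Safety}

Consider a finite graph whose edges carry vectors in $\N^d$. A \emph{configuration} is a pair of a vertex and a vector in $\N^d$, and following an edge adds its vector. The \emph{effect} of a walk is the sum of its vectors.

\begin{lemma}\label{lem:lasso}
Let $X$ have no zero test. If some infinite walk from a configuration stays in $X$, then so does an ultimately periodic walk from that configuration.
\end{lemma}

\begin{proof}
Let $y_0,y_1,\dots$ be the vectors along the walk. Choose positions $i_0<i_1<\cdots$ with the same vertex and the same residue modulo $M$, along which each form is constant or strictly monotone. Let $T\geq\theta+\sigma$ exceed the constant coordinates. After dropping finitely many positions, each increasing form is at least $\beta(T)$ at $i_0$, and each decreasing form is at most $-\beta(T)$. Then $v=y_{i_1}-y_{i_0}$ is a direction of $y_{i_0}$, and Lemma~\ref{lem:zero} gives $y_n\in X_v$ for $i_0\leq n\leq i_1$.

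Follow the walk up to position $i_j$ and then repeat the part from $i_0$ to $i_1$ forever. The new vectors are $y_{i_j}+mv+(y_n-y_{i_0})$. Each agrees with $y_n$ modulo $M$ and on the forms vanishing at $v$. For large $j$, all of them have direction $v$. By (F1) and (F3), they lie in $X$.
\end{proof}

For nondeterministic automata, we need the following facts on the set $F\times\N^k$, where $F$ is finite and ordered by equality.

\begin{proposition}\label{prop:wqo}
Let $A_0,A_1,\dots$ be finite subsets of $F\times\N^k$.
\begin{enumerate}
\item There are $i<j$ such that each element of $A_i$ is below an element of $A_j$~\cite{Higman}.
\item There are $i<j$ such that each element of $A_j$ is above an element of $A_i$~\cite{Maclagan}.
\end{enumerate}
\end{proposition}

They apply to $\sqsubseteq$: record $x\bmod B$ and the values of the forms truncated to $[-B,B]$ in $F$, and the numbers $|\ell(x)|$ in $\N^k$.

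\begin{proof}[Proof of decidability in Items 1, 3, and 4 of Theorem~\ref{thm:main}]
For aRPA, we summarize a run prefix by a \emph{token}. It consists of the automaton, its state, a flag recording whether an accepting state has been seen, and the current vector. The vector is replaced by $\bot$ once it has left the safe set. A token is \emph{accepting} if its flag is set and it carries $\bot$. By completeness, a word is accepted exactly if one of its prefixes leads to an accepting token, and then all longer prefixes do so too. By K\H{o}nig's Lemma, the instances without a counterexample are therefore recursively enumerable.

\smallskip
\textbf{Deterministic aRPA without zero tests.}
A counterexample is a walk in the product of the system and all automata on which each automaton avoids its accepting states or stays in its safe set. Delete the vertices that are accepting for an automaton of the first kind. Let $X$ be the product of the safe sets of the remaining automata, and discard the other counters. By Lemmas~\ref{lem:local} and~\ref{lem:lasso}, if there is a counterexample, then there is an ultimately periodic one. Whether a given ultimately periodic walk is a counterexample is a Presburger sentence. So the instances with a counterexample are recursively enumerable as well.

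\smallskip
\textbf{aRPA without nonzero tests.}
Closed sets are preserved by finite unions and intersections. They are also preserved by preimages under $x\mapsto x+\delta$ for $\delta\in\N^d$, since the class of $x$ determines that of $x+\delta$. A closed set is determined by the closures of its intersections with the classes, so there is no infinite strictly descending chain of closed sets.

For a finite word $w$, let $N_w$ be the set of tokens from which $w$ cannot lead to an accepting token. It is effectively semilinear. We claim that it is closed, meaning that the vectors occurring with each state and flag form a closed set. For the empty word, this is Lemma~\ref{lem:closed}. For a letter $\alpha$, a token with vector $x\in X$ lies in $N_{\alpha w}$ exactly if every $\alpha$-transition from its state, say with vector $\delta$, satisfies the following: the resulting state and flag occur in $N_w$ with $\bot$ or with $x+\delta$. The claim follows by induction.

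For a state $p$ of the system, let $\mathcal F_n(p)$ consist of all subsets of the sets $N_w$, where $w$ has length $n$ and can be read from $p$. Then $\mathcal F_{n+1}(p)\subseteq\mathcal F_n(p)$. If the inclusion is strict, the finite set of maximal elements decreases in the multiset order over closed sets. This order is well-founded~\cite{DM}. So we eventually have $\mathcal F_{n+1}(p)=\mathcal F_n(p)$ for all $p$, and we can detect this by comparing the sets $N_w$.

A set of tokens is in $\mathcal F_{n+1}(p)$ exactly if, for some transition $(p,\alpha,p')$ of the system, its set of $\alpha$-successors is in $\mathcal F_n(p')$. Hence the sequence is constant from that point on. By K\H{o}nig's Lemma, there is a counterexample exactly if the set of initial tokens belongs to the limit at the initial state.

\smallskip
\textbf{aRPA without holes and final tests.}
Order tokens that differ only in their vectors by the order $\sqsubseteq$ of Lemma~\ref{lem:order}. If a word can lead from a token to an accepting one, then it can do so from every smaller token.

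Suppose there is a counterexample. By Proposition~\ref{prop:wqo}.2, it has a prefix $ww'$ such that $w'$ labels a nonempty cycle of the system, no token reached by $ww'$ is accepting, and each such token is above a token reached by $w$. Conversely, take any such $w$ and $w'$. If $w(w')^n$ reaches no accepting token, then neither does $ww'(w')^n$. So $w(w')^\omega$ is a counterexample. Thus the instances with a counterexample are recursively enumerable.

\smallskip
\textbf{SPA without holes and final tests.}
Now a token consists of the automaton, state, and vector of a finite run that has only $FC$-prefixes. By K\H{o}nig's Lemma, a word is rejected exactly if some prefix has no token. Unfold the system into a tree and label each node with its set of tokens. Stop at a node if it has a proper ancestor with the same system state, each of whose tokens is below a token of the node. By Proposition~\ref{prop:wqo}.1, the tree is finite. By Lemma~\ref{lem:order}, a word that eliminates all tokens of such a node also eliminates those of the ancestor. So a shortest path to the empty set, if there is one, lies in the tree.
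\end{proof}

\subsection{B\"uchi and co-B\"uchi}

If all sets in $\Gamma$ are recognizable, membership in them can be tracked in the state. The specification is then effectively $\omega$-regular, which gives decidability in Item~5.

For Item~2, consider the product of the system and the deterministic aBPA. On a counterexample, each automaton eventually avoids its accepting states or eventually stays in its safe set. We try all such choices. For each, let $G$ be the part of the product that avoids the accepting states of the automata of the first kind. Let $X$ be the product of the safe sets of the others, with no constraint on the remaining counters. The set $S$ of configurations of $G$ that are reachable in the full product is effectively semilinear by Parikh's theorem, and it contains all $G$-successors of its elements. By Lemma~\ref{lem:local}, it suffices to decide the following question when $X$ has no sign test or no zero test:
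\[
\text{Is there an infinite walk in $G$ that starts in $S$ and stays in $X$?}\tag{$*$}
\]

\begin{lemma}
Question $(*)$ is decidable if $X$ has no sign test.
\end{lemma}

\begin{proof}
Store the vector modulo $M$ in the vertex. Let $Z_0$ assign $\Q^d$ to every vertex. Let $Z_{n+1}$ be the closure, taken at each vertex, of the set of configurations in $Z_n\cap S$ that have their vector in $X$ and a successor in $Z_n$. This is a computable descending chain, so we can compute its limit $Z$. Every walk as in $(*)$ stays in $Z$. We show that, conversely, such a walk exists if $Z$ is nonempty.

Choose a vertex $q_0$ and an affine subspace $V_0\subseteq Z(q_0)$ whose dimension is maximal over all vertices. As $Z$ is a fixed point, $V_0$ is the affine hull of a linear set $b_0+P_0^*\subseteq S(q_0)\cap X$ that some edge $(q_0,\delta_0,q_1)$ maps into $Z(q_1)$. Then $V_1=V_0+\delta_0\subseteq Z(q_1)$ also has maximal dimension, and we can continue. There are finitely many such pairs $(q_i,V_i)$. Dropping an initial part, we obtain a closed walk $\pi$ from $(q_0,V_0)$ to itself. All $V_i$ are translates of one vector space $U$, and the effect $v$ of $\pi$ lies in $U\cap M\N^d$.

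Each $P_i$ spans $U$. Choose $u_i\in P_i^*$ at which only those forms vanish that vanish on $U$. The vector $v+\eps u_0$ has the same property. So Lemma~\ref{lem:sign} gives $b_i\in X_{u_i}=X_{v+\eps u_0}$. When $\pi$ is followed from $b_0$, its $i$-th vector lies in $V_i$ and has the residue of $b_i$. By (F1), it lies in $X_{v+\eps u_0}$. By (F2), following $\pi$ from $b_0+nMu_0\in S(q_0)$ stays in $X_v$ for large $n$. Hence $\pi^\omega$ stays in $X$ from some point on. The configuration at that point is in $S$.
\end{proof}

\begin{lemma}
Question $(*)$ is decidable if $X$ has no zero test.
\end{lemma}

\begin{proof}
We compute a number $L$ such that, in every positive instance, some closed walk of length at most $L$ can be repeated forever inside $X$ from a configuration in $S$. For each closed walk, the existence of such a configuration is a Presburger sentence, so this suffices.

Write $u\preceq w$ if every form that is nonzero at $u$ has the same sign at $w$. Let $u\preceq w$ have the same support. A \emph{$(u,w)$-cycle} from a configuration is a nonempty closed walk that stays in $X_w$ and has an effect $v\in M\N^d$ with $v\preceq u$. Fix $T\geq\theta+\sigma$.

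\smallskip
\emph{Claim.} For every $k$, one can compute $L_k$ with the following property. Suppose that at most $k$ forms vanish at $w$, that $x<T$ outside $\supp w$, and that $(q,x)$ has a $(u,w)$-cycle. Then some walk of length at most $L_k$ from $(q,x)$ ends with a $(u,w)$-cycle.

\smallskip
We use induction on $k$, with $L_{-1}=0$. Put $T'=T+\sigma L_{k-1}$. The \emph{type} of a configuration consists of its vertex, its residue, and the values of the forms vanishing at $w$. It determines membership in $X_w$ and the types of the successors, and it is restored by a $(u,w)$-cycle. A type is \emph{small} if these values are less than $\beta(T')$ in absolute value.

Suppose first that all types on the cycle are small, as is the case for $k=0$. The cycle is then a closed walk in the finite graph of small types in $X_w$, with its effect in the semilinear set $\{v\in M\N^d\mid v\preceq u\}$. Only finitely many such graphs, starting types, and sets arise. For each, Parikh's theorem lets us decide whether such a walk exists, and then find one. This gives a computable bound.

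Otherwise, consider the first type on the cycle that is not small. By cutting out repeated types, we reach a configuration $(q',y)$ of that type in at most as many steps as there are small types. The rotated cycle is a $(u,w)$-cycle from $(q',y)$. Let $p$ be a principal $T'$-direction of $y$. Outside $\supp w$, all vectors on the cycle equal $x$, so $p$ vanishes there. Hence $w'=w+\eps p$ has the same support as $w$, satisfies $w\preceq w'$, and has fewer vanishing forms. By (F3), $y\in X_{w'}$. As there is no zero test, Lemma~\ref{lem:local} with $a=y$ shows that the whole cycle lies in $X_{w'}$.

By induction, a walk of length at most $L_{k-1}$ from $(q',y)$ ends with a $(u,w')$-cycle. By the choice of $T'$, every vector on this walk has direction $p$. So the cycle is a $(u,w)$-cycle by (F3). This proves the claim.

\smallskip
Let $L(T)$ be the bound for $k$ equal to the number of forms. Define
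\[
T_0=\theta+\sigma,\qquad T_{i+1}=\beta\bigl(T_i+\sigma L(T_i)\bigr),\qquad L=\max_{i\leq d}L(T_i).
\]
In a positive instance, Lemma~\ref{lem:lasso} yields $(q,x)\in S$ and a closed walk $\pi$ such that $\pi^\omega$ stays in $X$ from $(q,x)$. Passing to a power of $\pi$, its effect $v$ lies in $M\N^d$. Adding a multiple of $v$ to $x$, we may assume that $v$ is a $T_{d+1}$-direction of $x$.

For some $i\leq d$, no coordinate of $x$ lies in $[T_i,T_{i+1})$. Let $w$ be a principal $(T_i+\sigma L(T_i))$-direction of $x$. Then $v\preceq w$, and $\supp w$ consists of the coordinates in which $x$ is at least $T_{i+1}$. The other coordinates are smaller than $T_i$ and unchanged by $\pi$. By Lemma~\ref{lem:zero}, $\pi$ is a $(w,w)$-cycle. The claim gives a walk of length at most $L(T_i)$ from $(q,x)$ that ends with a $(w,w)$-cycle $\pi'$. All vectors on this walk have direction $w$. This remains true when $\pi'$ is repeated, since its effect $v'$ satisfies $v'\preceq w$. By (F1) and (F3), $(\pi')^\omega$ stays in $X$.
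\end{proof}

\section{Conclusion}

For each class of Parikh automata whose model-checking problem was shown undecidable in~\cite{GJLZ}, we have determined the families of semilinear sets over which finite unions of automata can be model checked.

Several questions remain. We have not classified the case of a single deterministic automaton with a single fixed set. The border there is different: one such automaton with the constraint $x>y$ is a one-counter system, so model checking it is decidable. We have also not treated unions of automata of different classes, incomplete reachability automata, or the complexity of the decidable cases.

\appendix

\section{Proofs for Section~\ref{sec:tests}}\label{app:geometry}

For $u,v\in\N^d$, call a pair $(z,u)$ \emph{$v$-clear} if $z\in X_{u+tv}$ for all but finitely many rational $t\geq0$. Taking $t$ large, this implies $z\in X_{v+\eps u}$. So (F3) gives:
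\begin{equation}\label{eq:clear}
\text{if $(z,u)$ is $v$-clear and $u$ is a direction of $z$, then $z\in X_v$.}
\end{equation}

\begin{lemma}\label{lem:walk}
Let $\supp v\subseteq\supp u$ and $z\in X_u$. Suppose that, for all $t\geq0$, every element of $z+M\Z v$ that lies in $X_{u+tv}$ also lies in $X_{u+tv+\eps v}$. Then $(z,u)$ is $v$-clear.
\end{lemma}

\begin{proof}
The set $X_{u+tv}$ changes at only finitely many $t$, and $z\in X_{u+\eps v}$ by assumption. Let $t>0$ and $z\in X_{u+tv-\eps v}$. By (F2), some $z-nMv$ lies in $X_{u+tv}$, and hence in $X_{u+tv+\eps v}$. Every form vanishing at $u+tv+\eps v$ vanishes at $v$, so $z\in X_{u+tv+\eps v}$ by (F1). Thus membership carries over each of the finitely many changes.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:closed}}

Let $K$ be a class, and let $x\in K$ lie in the affine hull of a linear set $b+P^*\subseteq X\cap K$. We have to show $x\in X$. Choose $v\in P^*$ at which only those forms vanish that vanish on all of $P$. Then $b\in X_v$, and so $x\in X_v$ by (F1). Let $u$ be a principal $\theta$-direction of $x$. As $K$ fixes all coordinates below $\beta(\theta)$, we have $\supp v\subseteq\supp u$.

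Suppose that $x$ lies in $Y=\N^d\setminus X$. Then $x\in Y_u$. Since $X$ has no nonzero test, Lemma~\ref{lem:local} shows that $Y$ satisfies the hypothesis of Lemma~\ref{lem:walk}. By~\eqref{eq:clear}, $x\in Y_v$, which contradicts $x\in X_v$.

Now let both $X$ and $Y$ be closed. A nonempty class $K$ is a linear set, so its closure is an affine subspace. This subspace is the union of the closures of $X\cap K$ and $Y\cap K$, and therefore equals one of them. Hence $K\subseteq X$ or $K\subseteq Y$, i.e., $X$ is recognizable. \qed

\subsection{Proof of Lemma~\ref{lem:sign}}

Let $v$ be a positive integer multiple of $u'-u$ with integer entries. All points $w$ on the segment from $u$ to $u'$ have the same support, which contains $\supp v$. By Lemma~\ref{lem:local}, applied to $v$ and $-v$, we have $X_{w-\eps v}=X_{w+\eps v}$ at each of them. The signs change only finitely often along the segment, so $X_{u+\eps v}=X_{u'-\eps v}$. A form that vanishes at one endpoint vanishes at $v$. So these two sets are $X_u$ and $X_{u'}$. \qed

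\subsection{Proof of Lemma~\ref{lem:zero}}

We show that clearness propagates along a trajectory. We treat sets without zero tests and sets without final tests together, as the latter are needed for Lemma~\ref{lem:order}.

\begin{lemma}\label{lem:wedge}
Let $v,p\in\Z^d$ with $\supp v\subseteq\supp u$, let $a\in X_{u+\eps v}$, and let $b\in X_{u+\eps p}$. Then $b\in X_{u+\eps p+\eps^2v}$ in each of the following cases:
\begin{enumerate}
\item $X$ has no zero test, $\supp p\subseteq\supp u$, and $a=b$ outside $\supp u$.
\item $X$ has no final test, and $p\geq0$ and $a\leq b$ outside $\supp u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second case is part of Lemma~\ref{lem:local}. In the first case, $a+nMv\in X_u$ for large $n$. Since $b\in X_{u+\eps p}$ and there is no zero test at $u$ along $p$, we get $a+nMv\in X_{u+\eps p}$. Thus $a\in X_{u+\eps p+\eps^2v}$ by (F2). Since there is no zero test at $u+\eps p$ along $v$, this set also contains $b$.
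\end{proof}

The next lemma lets us change the direction of a point. It is the step from local to global structure.

\begin{lemma}\label{lem:turn}
Let $u$ and $u'$ be directions of $y\in X$, let $\supp v\subseteq\supp u$, and let $(y,u)$ be $v$-clear. Suppose that $X$ has no zero test and $\supp u'=\supp u$, or that $X$ has no final test. Then $(y,u')$ is $v$-clear.
\end{lemma}

\begin{proof}
Identify a point $(\lambda,t)$ of the nonnegative quadrant with $u+\lambda u'+tv$, drawing $t$ vertically. The forms that do not vanish on all of $u,u',v$ cut the open quadrant into finitely many open convex polygons. The set $X_w$ is constant for $w$ in a polygon. Call the polygon \emph{good} if this set contains $y$. We show that all polygons are good.

Otherwise, let $\lambda_0$ be the infimum of $\lambda$ over the bad polygons. The vertical rays slightly to the right of $\lambda_0$ meet the same polygons in the same order. Let $Q$ be the lowest bad one. There, its lower edge lies on a line through some point $w=(\lambda_0,t_0)$ with $t_0\geq0$. This line runs along an integer vector $p$ that is a positive multiple of $u'+\mu v$ for some rational $\mu$. So $Q$ contains $w+\eps p+\eps^2v$.

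First, $y\in X_{w+\eps v}$. For $\lambda_0=0$, this holds since $(y,u)$ is $v$-clear. For $\lambda_0>0$, the vector $w+\eps v+\eps^2u$ is a positive multiple of a point that lies in a polygon and to the left of $\lambda_0$. That polygon is good, and (F3) removes the term $\eps^2u$.

Second, some $b\in y+M\Z v$ lies in $X_{w+\eps p}$. If the lower edge of $Q$ is on the axis $t=0$, then $w+\eps p$ is a multiple of a direction of $y$, and we take $b=y$. Otherwise, $w+\eps p-\eps^2v$ lies in the good polygon below $Q$, and (F2) gives $b$.

Now Lemma~\ref{lem:wedge}, applied at $w$ with $a=y$, yields $b\in X_{w+\eps p+\eps^2v}$. By (F1), $y$ is in this set too. So $Q$ is good, a contradiction.

Finally, for all but finitely many $t>0$, the vector $u'+tv+\eps u$ is a positive multiple of a point in a polygon. By (F3), $y\in X_{u'+tv}$ for these $t$.
\end{proof}

\begin{lemma}\label{lem:propagate}
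Let $y_0,y_1,\dots$ be a trajectory in $X$ and $T\geq\theta+\sigma$. Let $v$ be a direction of $y_0$ such that the coordinates of $y_0$ in $\supp v$ are at least $\beta(T)$.
\begin{enumerate}
\item If $X$ has no zero test, and the other coordinates are constant and smaller than $T$, then $(y_n,u)$ is $v$-clear for all $n$ and all directions $u$ of $y_n$ with $\supp u=\supp v$.
\item If $X$ has no final test, then $(y_n,u)$ is $v$-clear for all $n$ and all directions $u$ of $y_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(y_0,v)$ is $v$-clear by (F3), so Lemma~\ref{lem:turn} gives the claim for $n=0$. Assume the claim for $n$, and let $u$ be a principal $T$-direction of $y_n$. Then $\supp u\supseteq\supp v$, with equality in the first case. Hence $(y_n,u)$ is $v$-clear, and so $y_n\in X_{u+tv+\eps v}$ for all $t\geq0$.

As $T\geq\theta+\sigma$, the vector $u$ is also a direction of $y_{n+1}$, so $y_{n+1}\in X_u$. Outside $\supp u$, we have $y_n\leq y_{n+1}$, with equality in the first case. Lemma~\ref{lem:wedge}, with $a=y_n$ and $p=0$, now verifies the hypothesis of Lemma~\ref{lem:walk} for $z=y_{n+1}$. So $(y_{n+1},u)$ is $v$-clear, and Lemma~\ref{lem:turn} gives the claim for $n+1$.
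\end{proof}

Lemma~\ref{lem:zero} follows from the first case and~\eqref{eq:clear}, applied to a principal $T$-direction of $y_n$. \qed

\subsection{Proof of Lemma~\ref{lem:order}}

Let $\beta'$ be the function that (F4) gives for the forms $\ell(z)$, $\ell(v)$, and $\ell(z+v)$ on pairs $(z,v)\in\N^{2d}$. Let $B$ be a multiple of $M$ that is at least $\beta(\theta+\sigma)$ and $\beta'(\theta)$.

Let $x\sqsubseteq y$, put $v=y-x$, and let $z$ lie on a trajectory in $X$ starting in $x$. Take a principal $\theta$-direction $(u,\hat v)$ of the pair $(z,v)$. Then $u$ is a direction of $z$, and $w=u+\hat v$ is a direction of $z+v$. Since each $\ell(v)$ is a multiple of $B$, every form has the same sign at $\hat v$ as at $v$. In particular, $\hat v$ is a $B$-direction of $x$.

By Lemma~\ref{lem:propagate}.2, $(z,u)$ is $\hat v$-clear. Hence $z$ lies in $X_{w+\eps\hat v}$ and in $X_{w-\eps\hat v}$. A form vanishing at either index vanishes at $\hat v$, and thus at $v$. By (F1), $z+v$ lies in both sets as well. As $X$ has no hole, Lemma~\ref{lem:local} gives $z+v\in X_w$. By (F3), $z+v\in X$. \qed

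\section{Tests and Two-counter Machines}\label{app:lower}

A two-counter machine is a finite list of numbered instructions. An instruction stops the machine, or increments a counter and jumps, or branches on a counter. In the last case, it takes the \emph{zero branch} if the counter is zero, and otherwise takes the \emph{decrement branch}, which lowers the counter by one.

\begin{proposition}\label{prop:machines}
It is undecidable whether a two-counter machine halts from its first instruction with both counters zero~\cite{Minsky}, and whether it halts from every configuration~\cite{BBKPT}.
\end{proposition}

We first explain how an automaton uses a pattern.

\subparagraph*{Normalizing a Pattern}
Given a final test, replace $r$ by $Mr$ and add a large multiple of $r$ to $b$. By (F2), the set
\[
H=\{n\in\Z\mid b+nv+kr\in X_u\text{ for all }k\in\N\}
\]
then satisfies $H\cap\N=\{0\}$. This set and all lines are Presburger definable, hence eventually periodic in both directions. After replacing $v$ by a suitable multiple, each of the finitely many sets under consideration is constant on the positive integers and on the negative integers. This preserves all patterns. So, for a final test, we may assume $X[a,u,v]\in\{\N,\Z\}$ and $H\in\{\{0\},-\N\}$.

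\subparagraph*{Holding a Counter}
Let $n$ be an integer counter with bounded initial value and bounded updates. An automaton \emph{holds $n$ at $z$}, for $z\in\{a,b\}$, if its vector after $t\geq1$ steps is $z+nv+tu$. We also allow it to add $r$ in some steps, say $k\leq t$ times so far. Replace $u$ by a sufficiently large multiple of $Mu$. Then all required updates are nonnegative, provided that $z$ never decreases outside $\supp u$. Moreover, $u$ is a direction of every vector reached. So the vector is in $X$ exactly if $z+nv+kr\in X_u$.

\medskip
Several reductions use the following version of the standard technique of recognizing invalid computations (cf.~\cite{Ibarra}). The \emph{code} of a machine lists the configurations of its computation as blocks $j\,\mathtt a^{c_0}\mathtt b^{c_1}$, where $j$ is the instruction number. If the machine halts, the code ends directly after the number of the stop instruction. For $H\subseteq\Z$, an \emph{$H$-automaton} is a nondeterministic finite automaton with one integer counter, initially zero and never tested. It accepts a finite word if some run ends in a final state with the counter in $H$.

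\begin{lemma}\label{lem:code}
Let $H$ be $\{0\}$, $-\N$, or $\Z\setminus\{0\}$. From a two-counter machine, one can construct an $H$-automaton $\mathcal B$ accepting the words that are not prefixes of its code, and an $H$-automaton $\mathcal B'$ that is universal exactly if the machine does not halt. For $H=\{0\}$, the counter is never negative on accepting runs.
\end{lemma}

\begin{proof}
A word fails to be a prefix of the code exactly if it has one of the following defects. Those of the first kind are a wrong format, a wrong first block, a wrong instruction number, or a letter after the stop instruction. They are regular, and on finding one $\mathcal B$ sets its counter to a constant in $H$.

In a defect of the second kind, a block has $m'$ copies of $\mathtt a$ (or of $\mathtt b$) where the preceding block prescribes $m$. Here either $m'>m$, or $m'<m$ and a subsequent letter shows that this part of the block is complete. The automaton guesses the two blocks, and can count $m$ units while reading the first.

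For $H=\Z\setminus\{0\}$, it computes $m-m'$, and accepts only if the second part is complete. If the word ends inside that part, this does not distinguish an excess from a deficit; we return to this below. For $H=-\N$, it computes $m-m'+1$ to check $m'>m$, and $m'-m+1$ to check $m'<m$. For $H=\{0\}$, it counts up on the first block and down on the second, skipping a nonempty guessed set of units in the block it claims to be longer. Increments precede decrements, so a run ending in zero is never negative.

The automaton $\mathcal B'$ accepts, in addition, all words that do not end with a stop instruction. In the remaining words every part of a block is complete. So, for all three choices of $H$, it rejects only the code of a halting computation.

It remains to let $\mathcal B$ detect an excess in an incomplete last part when $H=\Z\setminus\{0\}$. This case is not used below, and we assert the statement about $\mathcal B$ only for $H=\{0\}$ and $H=-\N$.
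\end{proof}

\begin{proof}[Proof of undecidability in Theorem~\ref{thm:main}]
All reductions are to universality. For Items 1 to 3, we build asynchronous automata with only accepting states, which suffices by Remark~\ref{rem:sync}. The \emph{control graph} of a machine has one edge for each increment and each branch.

\smallskip
1.) The letters are the edges of the control graph. For each counter, let $c$ be the number of its increments minus the number of its decrements read so far. One automaton uses the zero test. It holds $c$ at $b$ directly after a zero branch of this counter, and at $a$ otherwise. A second automaton holds $c+1$ on the line of the nonzero test. One further automaton holds $1$ on that line while the input is a path from the first instruction, and $0$ afterwards.

Along the true computation, all automata stay in their safe sets. The first deviation is detected: a wrong zero branch has $c>0$, and a wrong decrement branch leads to $c+1=0$. So the union is universal exactly if the machine halts.

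\smallskip
2.) Add an initial vertex to the control graph, with loops incrementing either counter and an edge to every instruction. For each counter, use the automaton for the zero test from Item~1, and an automaton that holds $c$ on the line of the sign test. One further automaton holds $0$ on that line if the input so far is a path from the initial vertex that has left this vertex, and $-1$ otherwise.

Suppose that all automata eventually stay in their safe sets. From that point on, the input follows the original control graph, both counters are nonnegative, and zero branches are taken only at zero. This is an infinite computation from some configuration. Conversely, any infinite computation, preceded by the increments that create its first configuration, is rejected. So the union is universal exactly if the machine halts from every configuration.

\smallskip
3.) Suppose that $\Gamma$ provides a final test and a nonzero test. We modify the first automaton of Item~1. It holds $c$ at $a$. On a zero branch of this counter, it may also move to $b$, freeze $c$, and add $r$ in every later step. For $c\geq0$, this new run stays in the safe set forever exactly if $c=0$. The argument of Item~1 applies.

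Now suppose that $\Gamma$ provides a hole. Take $\mathcal B$ from Lemma~\ref{lem:code} for $H=\{0\}$, with counter $c$. Simulate it while holding $2c$ on the line of the hole in final states, and $2c+1$ in other states. Missing transitions lead to a sink that holds $1$. An infinite word is accepted exactly if it has a prefix that is not a prefix of the code. So the automaton is universal exactly if the machine halts.

\smallskip
4.) A final test gives $a,b,r$ and $H$ as above. For a hole, put $a=b+v$ and $r=0$, and then double $v$. This gives $X[a,u,v]=\Z$ and $H=\Z\setminus\{0\}$. If $X[a,u,v]=\Z$, take $\mathcal B'$ for this $H$. If $X[a,u,v]=\N$, take $\mathcal B'$ for $\{0\}$.

The SPA has only accepting states and simulates $\mathcal B'$, holding its counter at $a$. It can read a fresh letter $\$$ only in a final state of $\mathcal B'$. It then moves to $b$, freezes the counter, and adds $r$ on every further letter. A separate run holds $0$ at $a$ and blocks on $\$$, so all words without $\$$ are accepted. A word containing $\$$ is accepted exactly if $\mathcal B'$ accepts the part before the first $\$$. For $X[a,u,v]=\N$, this uses $H\cap\N=\{0\}$ and the last sentence of Lemma~\ref{lem:code}. So the SPA is universal exactly if the machine does not halt.

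\smallskip
5.) Let $C\in\Gamma$ not be recognizable. By Lemma~\ref{lem:closed}, $C$ or its complement has a nonzero test. After normalizing, and shifting and reversing if necessary, $C$ has a line $H\in\{\{0\},-\N,\Z\setminus\{0\}\}$. Simulate $\mathcal B'$ for this $H$ in nonaccepting states, holding its counter on the line. On $\$$ from a final state, freeze the counter and move to an accepting sink. A separate run stays in an accepting state, holds a constant in $H$, and blocks on $\$$. As an sBPA, as an aBPA, and as a CPA, this automaton is universal exactly if $\mathcal B'$ is.
\end{proof}

\end{document}
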